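\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}


\title[Critically-singular and $\delta$-shell potentials: a short proof]{A short proof of uniqueness in scattering with critically-singular and $\delta$-shell potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro and Garcia proved that, in dimension $d \geq 3$, a real compactly supported potential made of an $L^{d/2}$ function and a bounded density on a Lipschitz hypersurface is determined by point-source scattering data at one large energy. This note gives a short proof of that theorem, and of the solvability of the direct problem, at every positive energy. Both results come from one explicit right inverse of the conjugated Laplacian, obtained by cutting the source into thin slabs and using a different linear phase on each slab. This replaces the refined resolvent estimates and the Carleman estimate of the original proof, while a generic choice of direction replaces its averaging argument. The deepest result quoted is the Tomas--Stein theorem.
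\end{abstract}

\maketitle

\section{Introduction}
Let $d \geq 3$ and $B_0 = \{ x \in \R^d : |x| < R_0 \}$. This note is about the scattering of point-source waves by potentials
\begin{equation}
V = V^0 + \alpha \, \dd\sigma, \qquad \supp V \subset B_0.
\label{id:V}
\end{equation}
The \emph{critically-singular} part $V^0$ lies in $L^{d/2}(\R^d;\R)$. In the \emph{$\delta$-shell} part, $\sigma$ is the surface measure of a compact Lipschitz hypersurface $\Gamma$ (one that is locally a Lipschitz graph) and $\alpha \in L^\infty(\Gamma;\R)$. Neither part is assumed to be small. Caro and Garcia \cite{CG} solved the direct and inverse problems for this class, and our purpose is to give a simpler proof of their two theorems.

\subsection{Direct scattering}
Fix an energy $\lambda > 0$ and a sign $\pm$. The corresponding Sommerfeld radiation condition (SRC) is
\[ \sup_{|x| = R} \big| \partial_r u(x) \mp i \lambda^{1/2} u(x) \big| = o(R^{-\frac{d-1}{2}}), \qquad R \to \infty, \]
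with $\partial_r$ the radial derivative. Let $\Phi^\pm_\lambda$ be the solution of $(\Delta + \lambda)\Phi_\lambda^\pm = \delta_0$ satisfying the SRC. A source placed at $y$ emits the wave $u^\pm_{\rm in}(x,y) = \Phi^\pm_\lambda(y - x)$.

In \cite{CG} the scattered wave is constructed, for $\lambda$ above a threshold $\lambda_0(d,V^0,R_0)$, in a space $X_\lambda^\ast \subset H^1_{\rm loc}(\R^d)$ recalled in the appendix \ref{app:framework}. The next statement contains Theorem 1 of that paper.

\begin{main-theorem}\label{th:scattering}\sl Let $V$ be as in \eqref{id:V}. For every $\lambda > 0$ and $y \in \R^d \setminus B_0$, the problem
\[
\left\{
\begin{aligned}
& (\Delta + \lambda - V) u^\pm_{\rm sc}(\centerdot,y) = V u^\pm_{\rm in}(\centerdot,y) \quad \textnormal{in } \R^d,\\
& u^\pm_{\rm sc}(\centerdot,y) \textnormal{ satisfies the SRC}
\end{aligned}
\right.
\]
has exactly one solution in $H^1_{\rm loc}(\R^d)$. This solution belongs to $X_\lambda^\ast$.
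\end{main-theorem}

Multiplication by the whole of $V$ is compact from $H^1(B_0)$ to $H^{-1}(\R^d)$. So the Fredholm alternative applies at once, and the behaviour of the resolvent for large $\lambda$ is irrelevant. The real issue is to exclude compactly supported solutions of the homogeneous equation. We do this with the same operator that solves the inverse problem.

\subsection{Inverse scattering}
For large $\lambda$, the following is Theorem 2 of \cite{CG}.

\begin{main-theorem}\label{th:uniqueness}\sl Let $V_j = V_j^0 + \alpha_j \, \dd\sigma_j$, $j = 1,2$, be as in \eqref{id:V}, with possibly different hypersurfaces $\Gamma_j$. Let $u^\pm_{{\rm sc},j}$ be their scattered waves at one energy $\lambda > 0$. Then, for either sign,
\[ u^\pm_{{\rm sc},1}|_{\partial B_0 \times \partial B_0} = u^\pm_{{\rm sc},2}|_{\partial B_0 \times \partial B_0} \ \Longrightarrow \ V_1 = V_2. \]
\end{main-theorem}

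As usual since Sylvester and Uhlmann \cite{SU}, we insert complex geometrical optics (CGO) solutions in an orthogonality relation. To build them one inverts $e^{-\tau t} \Delta e^{\tau t}$, where $t = \eta \cdot x$ and $|\eta| = 1$. The shell causes two difficulties.

The first is that the natural estimates make the standard inverse $G_\tau$ bounded on $L^2(\sigma)$, but not small. They do make it small between any two of the slabs $S_j = \{ j \leq Nt < j+1 \}$, if $N$ is large. We therefore use
\begin{equation}
K_\tau f = \sum_j e^{2Njt} \, G_{\tau + 2Nj} \big( e^{-2Njt} \one_{S_j} f \big),
\label{id:K}
\end{equation}
which is again an exact right inverse. In the norm with weight $e^{-N^2t^2}$, its $j$th term decays like a Gaussian away from $S_j$. The small bounds can then be added with no loss in $N$, and $K_\tau$ is a contraction.

The second difficulty is to make the remainders of the CGO solutions tend to zero. The operator $G_\tau$ gives good control of suprema along lines parallel to $\eta$. This is enough if the projection of $\sigma$ along those lines is absolutely continuous, which happens for almost every $\eta$.

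\subsection{Some previous results}
Uniqueness for $L^{d/2}$ potentials from boundary data is due to Lavine and Nachman; see \cite{DKS}. Mantile, Posilicano and Sini \cite{MPS} treated $\delta$-shells for $d = 3$. The proof in \cite{CG} for the class \eqref{id:V} uses resolvent, trace and compactness theorems in new spaces, the layer-potential argument of H\"ahner and Hohage \cite{HH}, the Carleman estimate of Caro and Rogers \cite{CR} together with their method of a priori estimates, and the averaging of Haberman and Tataru \cite{HT, H}. None of these is used here. Ca\~nizares \cite{C} extended the result to local data and to a larger class of potentials, with the same spaces and the same Carleman estimate. For the part $V^0$ alone, lighter spaces for the high-energy Neumann series appear in \cite{CCPZ}. We do not reprove those extensions, nor the estimates of \cite{CG} that are uniform in $\lambda$.

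The work closest to our construction is that of Caro, Garc\'ia-Ferrero and Rogers \cite{CGR} on Lipschitz conductivities. They simplify \cite{CR} by making the Faddeev operator, composed with the potential, a contraction. This takes a Carleman estimate, proved by a commutator computation, and a two-parameter family of Banach spaces. Here the operator is changed instead, the space is a weighted $L^2$ space, and the gain comes from completing a square. The recent papers \cite{CJLT, L} reach rougher conductivities by a more elaborate method, based on partial inverses and averaged trace norms.

Several ideas below are borrowed. Gaining a large constant from a quadratic weight is the key observation of \cite{CR}. Adapting a linear weight to the region under study is familiar in unique continuation, notably from Wolff \cite{W}. The half-integer frequencies defining $G_\tau$ are H\"ahner's \cite{Ha}, and the norm $\| \centerdot \|_\tau$ is a periodic version of that in \cite{HT}. Its $L^p$ embedding is the analogue of Haberman's \cite{H}, which is related to the inequality of Kenig, Ruiz and Sogge \cite{KRS}. As in \cite{CG}, we derive it from the Tomas--Stein theorem in $d-1$ variables. Directions transversal to a shell were used by Suslina and Shterenberg \cite{SS} for periodic operators. The orthogonality relation is proved by the duality that underlies Runge approximation; compare \cite{C}. What we have not seen elsewhere is the formula \eqref{id:K}, and the use of almost everywhere transversality in place of averaging.

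\subsection{The outline of the paper}
In the section \ref{sec:scattering} we state the properties of $K_\tau$ and deduce the theorem \ref{th:scattering}. The theorem \ref{th:uniqueness} is proved in the section \ref{sec:inverse}. The operator $K_\tau$ is constructed in the section \ref{sec:estimates}, which can be read right after the statement of the theorem \ref{th:K}. The appendix checks the assertions about $X_\lambda^\ast$, a space that plays no other role. Apart from textbook facts on Sobolev spaces and the free Helmholtz equation, we quote only the area formula and the Tomas--Stein theorem.

\section{Scattering theory}\label{sec:scattering}
From now on $\lambda$ and the sign are fixed and mostly omitted. We write $L_V = \Delta + \lambda - V$ and $p = 2d/(d-2)$. The pairing $\langle \centerdot, \centerdot \rangle$ is bilinear. Both parts of the potential will be handled through a single measure.

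\begin{definition}\label{def:admissible}\sl A measure is \emph{admissible} if it has the form $\mu = \one_{B_0}(W \dd x + \dd\varsigma)$, where $0 < W \in L^{d/2}(B_0)$ and $\varsigma$ is a finite sum of non-negative multiples of surface measures of compact Lipschitz hypersurfaces. A unit vector $\eta$ is \emph{transversal} if $\nu \cdot \eta \neq 0$ almost everywhere on each of these hypersurfaces, $\nu$ being the unit normal.
\end{definition}

The normal exists almost everywhere, and the directions orthogonal to a given normal form a null set. By Fubini's theorem, almost every $\eta \in \mathbb{S}^{d-1}$ is transversal.

For $V$ as in \eqref{id:V}, the choice $W = \lambda + |V^0|$, $\varsigma = \| \alpha \|_{L^\infty} \sigma$ gives an admissible $\mu$ with
\begin{equation}
V - \lambda = b \mu \quad \textnormal{in } B_0, \qquad |b| \leq 1.
\label{id:b}
\end{equation}
Given two potentials, the sum of their measures serves for both.

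On a Lipschitz graph $x_d = F(x')$, a test function satisfies $|u(x',F(x'))|^2 \leq 2 \int_\R |u| |\partial_{x_d} u| \, \dd x_d$. Integrating in $x'$, and covering each hypersurface by finitely many rotated graphs, we get the trace inequality
\begin{equation}
\int |u|^2 \, \dd\varsigma \lesssim \| u \|_{L^2} \| \nabla u \|_{L^2}, \qquad u \in H^1(\R^d).
\label{in:trace}
\end{equation}
With the inequalities of H\"older and Sobolev this gives, for all $A > 0$,
\[ \| u \|_{L^2(\mu)}^2 \lesssim A \| u \|_{L^2}^2 + \| \one_{\{W > A\}} W \|_{L^{d/2}} \| \nabla u \|_{L^2}^2 + \| u \|_{L^2} \| \nabla u \|_{L^2}. \]
A weakly null sequence in $H^1(B_0)$ has extensions that are bounded in $H^1(\R^d)$ and tend to zero in $L^2(\R^d)$. As $A$ is arbitrary, the natural map $H^1(B_0) \to L^2(\mu)$ is therefore compact. We use this map without further mention. In particular, $\langle Vu, v \rangle = \int uv \, \dd V$ defines a compact operator $V : H^1(B_0) \to H^{-1}(\R^d)$.

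Our main tool is the next result, proved in the section \ref{sec:estimates}.

\begin{theorem}\label{th:K}\sl Let $\mu$ be admissible and $\eta \in \mathbb{S}^{d-1}$. There exist $M, \tau_0 > 0$ and linear maps $K_\tau : L^2(\mu) \to H^1(B_0)$, for $\tau \geq \tau_0$, such that, with $\| f \|_\ast = \| e^{-M(\eta \cdot x)^2} f \|_{L^2(\mu)}$:
\begin{itemize}
\item[(a)] $\Delta (e^{\tau \eta \cdot x} K_\tau f) = e^{\tau \eta \cdot x} f \mu$ in $B_0$;
\item[(b)] $\| K_\tau f \|_\ast \leq \frac12 \| f \|_\ast$;
\item[(c)] if $\eta$ is transversal, then $\sup_{|f| \leq 1} \| K_\tau f \|_\ast \to 0$ as $\tau \to \infty$.
\end{itemize}
\end{theorem}

The norm $\| \centerdot \|_\ast$ does not depend on $\tau$ and is equivalent to that of $L^2(\mu)$.

\begin{corollary}\label{cor:solvability}\sl Assume \eqref{id:b}. For every $g \in L^2(\mu)$ and $\tau \geq \tau_0$ there is $w \in H^1(B_0)$ with
\[ L_V (e^{\tau \eta \cdot x} w) = e^{\tau \eta \cdot x} g \mu \quad \textnormal{in } B_0, \qquad \| w \|_\ast \leq 2 \| K_\tau g \|_\ast. \]
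\end{corollary}
\begin{proof}
By (b), a Neumann series solves $f - b K_\tau f = g$ in $L^2(\mu)$. Put $w = K_\tau f$. The equation follows from (a), and the bound from $w = K_\tau g + K_\tau(bw)$ and (b).
\end{proof}

We now recall what we need about the free equation; see \cite[Chapter 9]{McL}. The function $\Phi$ is even, locally integrable, smooth off the origin and $O(|x|^{-(d-1)/2})$ at infinity. Its translates $\Phi(\centerdot - z)$ satisfy the SRC uniformly for $z \in B_0$. By elliptic regularity, convolution with $\Phi$ maps the elements of $H^{-1}(\R^d)$ supported in $\overline{B_0}$ continuously into $H^1_{\rm loc}(\R^d)$, and it is symmetric on them because $\Phi$ is even.

By a \emph{source} we mean a complex measure $h \in H^{-1}(\R^d)$ with compact support in $B_0$. For a source, $\Phi \ast h$ satisfies the SRC. If $u$ is of class $H^1$ near $\supp V$, then $Vu$ is a source.

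Rellich's lemma says that a solution of $(\Delta + \lambda)u = 0$ in $\{ |x| > R_1 \}$ vanishes there if $\int_{|x| = R} |u|^2 \, \dd S \to 0$ as $R \to \infty$. Consequently, if $u$ solves this equation for some $R_1 < R_0$ and satisfies the SRC, then
\begin{equation}
\Im \int_{\partial B_0} \overline{u} \, \partial_r u \, \dd S = 0 \ \Longrightarrow \ u = 0 \textnormal{ in } \{ |x| > R_1 \}.
\label{id:Rellich}
\end{equation}
Indeed, by Green's formula the same flux vanishes on every larger sphere, and so $\int_{|x| = R} (|\partial_r u|^2 + \lambda |u|^2) \, \dd S = \int_{|x| = R} |\partial_r u \mp i \lambda^{1/2} u|^2 \, \dd S \to 0$.

Finally, if $u, v \in H^1(B_0)$ and $u$ has compact support in $B_0$, then
\begin{equation}
\langle L_V u, v \rangle = \int_{B_0} (\lambda uv - \nabla u \cdot \nabla v) \, \dd x - \int uv \, \dd V = \langle L_V v, u \rangle.
\label{id:symmetry}
\end{equation}

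\begin{proposition}\label{prop:direct}\sl For every source $h$ there is a unique $u \in H^1_{\rm loc}(\R^d)$ that solves $L_V u = h$ in $\R^d$ and satisfies the SRC. Moreover, $u = \Phi \ast (h + Vu)$.
\end{proposition}
\begin{proof}
Let $u$ be a solution with $h = 0$. The number
\[ \int_{\partial B_0} \overline{u} \, \partial_r u \, \dd S = \int_{B_0} (|\nabla u|^2 - \lambda |u|^2) \, \dd x + \int |u|^2 \, \dd V \]
is real, so $u$ has compact support in $B_0$ by \eqref{id:Rellich}. Apply the corollary \ref{cor:solvability} with $g = \overline{u}$, any $\eta$ and $\tau = \tau_0$. By \eqref{id:symmetry},
\[ \int e^{\tau \eta \cdot x} |u|^2 \, \dd\mu = \langle L_V(e^{\tau \eta \cdot x} w), u \rangle = \langle L_V u, e^{\tau \eta \cdot x} w \rangle = 0. \]
Since $W > 0$, we get $u = 0$. This proves uniqueness.

The operator $Tu = (\Phi \ast (Vu))|_{B_0}$ is compact on $H^1(B_0)$. If $u - Tu = (\Phi \ast h)|_{B_0}$, then $\Phi \ast (h + Vu)$ extends $u$ to a solution in $\R^d$ satisfying the SRC. The case $h = 0$ shows that $\mathrm{Id} - T$ is injective. By the Fredholm alternative it is onto, which proves existence and the formula.
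\end{proof}

\begin{proof}[Proof of the theorem \ref{th:scattering}]
The incident wave is smooth near $\supp V$, so the proposition \ref{prop:direct} applies to $h = V u_{\rm in}(\centerdot,y)$. The solution is the convolution of $\Phi$ with a source, and it lies in $X_\lambda^\ast$ by the lemma \ref{lem:X}.
\end{proof}

\section{Inverse scattering}\label{sec:inverse}
We first turn the equality of the data into an orthogonality relation.

\begin{proposition}\label{prop:orthogonality}\sl If $u_{{\rm sc},1} = u_{{\rm sc},2}$ on $\partial B_0 \times \partial B_0$, then
\[ \int v_1 v_2 \, \dd(V_1 - V_2) = 0 \]
whenever $v_j \in H^1(B_0)$ and $L_{V_j} v_j = 0$ in $B_0$.
\end{proposition}
\begin{proof}
For $y \in \partial B_0$, let $u_j^y = \Phi(y - \centerdot) + u_{{\rm sc},j}(\centerdot,y)$ be the total wave. By the proposition \ref{prop:direct}, $u_{{\rm sc},j}(\centerdot,y) = \Phi \ast (V_j u_j^y)$. The difference $U = u_{{\rm sc},1}(\centerdot,y) - u_{{\rm sc},2}(\centerdot,y)$ satisfies the SRC and solves $L_{V_2} U = (V_1 - V_2) u_1^y$. It vanishes on $\partial B_0$, so it has compact support in $B_0$ by \eqref{id:Rellich}. Introduce the source $h = (V_1 - V_2) v_2$. By \eqref{id:symmetry},
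\[ \langle h, u_1^y \rangle = \langle L_{V_2} U, v_2 \rangle = \langle L_{V_2} v_2, U \rangle = 0. \]

Now let $z = \Phi \ast (h + V_1 z)$ be the solution of $L_{V_1} z = h$ given by the proposition \ref{prop:direct}. For $y \in \partial B_0$, the symmetry of convolution with $\Phi$ yields
\begin{align*}
z(y) &= \langle h + V_1 z, \Phi(y - \centerdot) \rangle = \langle h + V_1 z, u_1^y - \Phi \ast (V_1 u_1^y) \rangle \\
&= \langle h, u_1^y \rangle + \langle V_1 z, u_1^y \rangle - \langle V_1 u_1^y, z \rangle = 0.
\end{align*}
By \eqref{id:Rellich}, $z$ also has compact support in $B_0$. Hence $\langle h, v_1 \rangle = \langle L_{V_1} z, v_1 \rangle = \langle L_{V_1} v_1, z \rangle = 0$, which is the claim.
\end{proof}

Next come the CGO solutions.

\begin{proposition}\label{prop:CGO}\sl Assume \eqref{id:b} and let $\eta$ be transversal. For $\tau \geq \tau_0$ and $\theta \in \R^d$ with $\theta \cdot \eta = 0$ and $|\theta| = \tau$, the equation $L_V v = 0$ in $B_0$ has a solution
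\[ v = e^{\tau \eta \cdot x} (e^{i \theta \cdot x} + w) \in H^1(B_0) \]
such that $\| w \|_{L^2(\mu)} \to 0$ as $\tau \to \infty$, uniformly in $\theta$.
\end{proposition}
\begin{proof}
The function $e^{(\tau\eta + i\theta) \cdot x}$ is harmonic, so $L_V e^{(\tau\eta + i\theta) \cdot x} = - e^{\tau \eta \cdot x} g \mu$ with $g = b e^{i\theta \cdot x}$. Take $w$ from the corollary \ref{cor:solvability}. Since $|g| \leq 1$, its decay follows from (c) in the theorem \ref{th:K}.
\end{proof}

\begin{proof}[Proof of the theorem \ref{th:uniqueness}]
Choose an admissible $\mu$ for which \eqref{id:b} holds for both potentials. Then $|V_1 - V_2| \leq 2\mu$. Let $\eta$ be transversal, so that $-\eta$ is transversal too, and let $\kappa \in \eta^\perp$. As $d \geq 3$, there is a unit vector $\omega$ orthogonal to $\eta$ and $\kappa$. For large $\tau$, the vectors
\[ \theta_1 = -\frac{\kappa}{2} + \Big( \tau^2 - \frac{|\kappa|^2}{4} \Big)^{1/2} \omega, \qquad \theta_2 = -\frac{\kappa}{2} - \Big( \tau^2 - \frac{|\kappa|^2}{4} \Big)^{1/2} \omega \]
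lie in $\eta^\perp$ and have length $\tau$. Let $v_1$ and $v_2$ be given by the proposition \ref{prop:CGO} for $(V_1, \eta, \theta_1)$ and $(V_2, -\eta, \theta_2)$. By the Cauchy--Schwarz inequality,
\[ v_1 v_2 = (e^{i\theta_1 \cdot x} + w_1)(e^{i\theta_2 \cdot x} + w_2) \longrightarrow e^{-i\kappa \cdot x} \quad \textnormal{in } L^1(\mu) \]
as $\tau \to \infty$. The proposition \ref{prop:orthogonality} now gives $\int e^{-i\kappa \cdot x} \, \dd(V_1 - V_2) = 0$.

Thus the Fourier transform of the finite measure $V_1 - V_2$ vanishes on $\eta^\perp$ for almost every $\eta$. These hyperplanes have dense union and the transform is continuous, so $V_1 = V_2$.
\end{proof}

\section{Estimates for the conjugated Laplacian}\label{sec:estimates}
It remains to prove the theorem \ref{th:K}. Rotations, dilations and multiplication by positive constants preserve admissibility, so we may assume that $\eta = e_d$ and $R_0 = 1$. Write $x = (x',t)$ and $\Omega = \R^{d-1} \times (-\pi,\pi)$. Throughout, $\tau \geq 1$, and implicit constants depend only on $d$ and $\mu$.

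\subsection{The estimates in a strip}
Consider the finite sums
\begin{equation}
u(x',t) = (2\pi)^{-1/2} \sum_{n \in \Z + 1/2} u_n(x') e^{int}, \qquad u_n \in \mathcal{S}(\R^{d-1}).
\label{id:sums}
\end{equation}
Their closure $\mathcal{H}$ in $H^1(\Omega)$ contains $C^\infty_{\rm c}(\Omega)$. Let $\xi \in \R^{d-1}$ be the variable dual to $x'$, and $r = |\xi|$. The operator $e^{-\tau t} \Delta e^{\tau t}$ multiplies the unitary Fourier transform $\widehat{u_n}(\xi)$ by
\[ q_\tau = (\tau + in)^2 - r^2 = (\tau - r + in)(\tau + r + in). \]
We set
\[ \| u \|_\tau^2 = \sum_n \int_{\R^{d-1}} |q_\tau| \, |\widehat{u_n}(\xi)|^2 \, \dd\xi. \]
With $\rho = |\tau - r + in|$, we have $|q_\tau| \geq \rho \max\{ \tau, r, \rho \}$. Also $\rho \geq |n| \geq 1/2$, and hence $r \leq \tau + \rho \leq 3\tau\rho$. Therefore
\begin{equation}
|q_\tau| \geq \frac{r^2 + n^2}{4\tau}, \qquad |q_\tau| \geq \tau |n|, \qquad |q_\tau| \geq \tau^{\frac12} |n|^{\frac32}, \qquad |q_\tau| \geq r^{1 - \frac2d} \rho^{1 + \frac2d}.
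\label{in:symbol}
\end{equation}
Since $|q_\tau| \leq \tau^2 + n^2 + r^2$, for each fixed $\tau$ the norm $\| \centerdot \|_\tau$ is equivalent on $\mathcal{H}$ to that of $H^1(\Omega)$. Each of the four bounds in \eqref{in:symbol} gives one embedding.

\begin{lemma}\label{lem:strip}\sl Let $u$ be as in \eqref{id:sums}, let $J \subset (-\pi,\pi)$ be an interval, and put $u^\sharp(x') = \sup_t |u(x',t)|$. Then
\begin{align}
\| \nabla u \|_{L^2(\Omega)} &\lesssim \tau^{1/2} \| u \|_\tau, \label{in:gradient}\\
\| u \|_{L^2(\R^{d-1} \times J)} &\lesssim |J|^{1/d} \tau^{-1/2} \| u \|_\tau, \label{in:L2}\\
\| u^\sharp \|_{L^2(\R^{d-1})} &\lesssim \tau^{-1/4} \| u \|_\tau, \label{in:sup}\\
\| u \|_{L^p(\Omega)} &\lesssim \| u \|_\tau. \label{in:Lp}
\end{align}
\end{lemma}
\begin{proof}
Plancherel's identity and the first bound in \eqref{in:symbol} give \eqref{in:gradient}. As $1/2 - 1/p = 1/d$, on the circle we have the Sobolev embeddings $H^{1/d} \subset L^p$ and $H^{3/4} \subset L^\infty$. Applied to $e^{-it/2} u(x',t)$, they read
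\begin{equation}
\| u(x',\centerdot) \|_{L^p(-\pi,\pi)}^2 \lesssim \sum_n |n|^{2/d} |u_n(x')|^2, \qquad u^\sharp(x')^2 \lesssim \sum_n |n|^{3/2} |u_n(x')|^2.
\label{in:circle}
\end{equation}
Integrate these in $x'$. The first, with H\"older's inequality on $J$ and $|n|^{2/d} \lesssim |n| \leq |q_\tau|/\tau$, gives \eqref{in:L2}. The second, with the third bound in \eqref{in:symbol}, gives \eqref{in:sup}.

The Tomas--Stein theorem \cite[Chapter IX]{St} states that, for $m \geq 2$, the map $g \mapsto \widehat{g \, \dd S}$ is bounded from $L^2(\mathbb{S}^{m-1})$ to $L^{2(m+1)/(m-1)}(\R^m)$. For $m = d-1$ this exponent is $p$, and rescaling gives
\[ \Big\| \int_{|\xi| = r} e^{ix' \cdot \xi} g(\xi) \, \dd S(\xi) \Big\|_{L^p(\R^{d-1})} \lesssim r^{1/p} \| g \|_{L^2(\{|\xi| = r\})}. \]
By Fourier inversion in polar coordinates and the Cauchy--Schwarz inequality,
\[ \| u_n \|_{L^p}^2 \lesssim \Big( \int_0^\infty r^{1/p} \| \widehat{u_n} \|_{L^2(\{|\xi| = r\})} \, \dd r \Big)^2 \leq \int_0^\infty \frac{r^{1 - 2/d}}{|q_\tau|} \, \dd r \int_{\R^{d-1}} |q_\tau| |\widehat{u_n}|^2 \, \dd\xi. \]
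By the last bound in \eqref{in:symbol}, the first factor on the right is at most $\int_\R \rho^{-1-2/d} \, \dd r = C_d |n|^{-2/d}$. Finally, \eqref{in:circle} and the triangle inequality in $L^{p/2}(\R^{d-1})$ give
\[ \| u \|_{L^p(\Omega)}^2 \lesssim \sum_n |n|^{2/d} \| u_n \|_{L^p}^2 \lesssim \| u \|_\tau^2. \qedhere \]
\end{proof}

\subsection{Two trace estimates}
For $N \in \N$, partition $B_0$ into the slabs
\[ S_j = \{ x \in B_0 : j \leq Nt < j+1 \}, \qquad j \in \Z, \quad -N \leq j < N. \]
By density, it suffices to prove the next two lemmas for the sums \eqref{id:sums}.

\begin{lemma}\label{lem:slab}\sl There are numbers $\varepsilon_N \to 0$ such that
\[ \int_{S_j} |u|^2 \, \dd\mu \leq \varepsilon_N \| u \|_\tau^2 \]
for all $u \in \mathcal{H}$, all $j$ and all $\tau \geq N$.
\end{lemma}
\begin{proof}
H\"older's inequality and \eqref{in:Lp} give $\int_{S_j} W |u|^2 \, \dd x \lesssim \| W \|_{L^{d/2}(S_j)} \| u \|_\tau^2$. Let $\chi(t)$ be the piecewise linear cut-off equal to $1$ on $[j/N, (j+1)/N]$, supported in $[(j-1)/N, (j+2)/N] \subset [-2,2]$, and with $|\chi'| \leq N \leq \tau$. By \eqref{in:L2} and \eqref{in:gradient},
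\begin{align*}
\| \chi u \|_{L^2} &\lesssim N^{-1/d} \tau^{-1/2} \| u \|_\tau, \\
\| \nabla(\chi u) \|_{L^2} &\leq \| \nabla u \|_{L^2(\Omega)} + \tau \| u \|_{L^2(\Omega)} \lesssim \tau^{1/2} \| u \|_\tau.
\end{align*}
So \eqref{in:trace}, applied to $\chi u$, yields $\int_{S_j} |u|^2 \, \dd\varsigma \lesssim N^{-1/d} \| u \|_\tau^2$. We may thus take $\varepsilon_N = C (N^{-1/d} + \max_j \| W \|_{L^{d/2}(S_j)})$. This tends to zero because $W^{d/2}$ is integrable and $|S_j| \lesssim 1/N$.
\end{proof}

The case $N = 1$ shows that
\begin{equation}
\| u \|_{L^2(\mu)} \lesssim \| u \|_\tau, \qquad u \in \mathcal{H}, \quad \tau \geq 1.
\label{in:global}
\end{equation}

\begin{lemma}\label{lem:L1}\sl If $e_d$ is transversal, then $\| u \|_{L^1(\mu)} \leq \gamma(\tau) \| u \|_\tau$ for all $u \in \mathcal{H}$, where $\gamma(\tau) \to 0$ as $\tau \to \infty$.
\end{lemma}
\begin{proof}
For a Lipschitz hypersurface $\Gamma$ and a Borel set $E \subset \R^{d-1}$, the area formula \cite[\S 3.2]{F} states that
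\[ \int_{\Gamma \cap (E \times \R)} |\nu \cdot e_d| \, \dd\sigma = \int_E \# \{ t : (x',t) \in \Gamma \} \, \dd x'. \]
By transversality, $\mu(E \times \R) = 0$ whenever $E$ is Lebesgue null. Hence the image of $\mu$ under $x \mapsto x'$ has a density $\beta \in L^1(\R^{d-1})$, supported in the unit ball. Splitting according to whether $\beta(x') \leq A$ or not,
\[ \int |u| \, \dd\mu \leq \int_{\{\beta \leq A\}} u^\sharp \beta \, \dd x' + \Big( \int_{\{\beta > A\}} \beta \, \dd x' \Big)^{1/2} \| u \|_{L^2(\mu)}. \]
The first term is $\lesssim A \tau^{-1/4} \| u \|_\tau$ by \eqref{in:sup}. Use \eqref{in:global} in the second, and take $A = \tau^{1/8}$.
\end{proof}

\subsection{The right inverse}
Let $f \in L^2(\mu)$. By \eqref{in:global}, $v \mapsto \int f \overline{v} \, \dd\mu$ is a bounded antilinear functional on the Hilbert space $(\mathcal{H}, \| \centerdot \|_\tau)$. Apply the unimodular multiplier $|q_\tau|/q_\tau$ to its Riesz representative, and call the result $u = G_\tau f \in \mathcal{H}$. Then
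\[ \sum_n \int q_\tau \, \widehat{u_n} \, \overline{\widehat{v_n}} \, \dd\xi = \int f \overline{v} \, \dd\mu \quad (v \in \mathcal{H}), \qquad \| G_\tau f \|_\tau = \sup_{\| v \|_\tau \leq 1} \Big| \int f \overline{v} \, \dd\mu \Big|. \]
Taking $v \in C^\infty_{\rm c}(\Omega)$ in the first identity, we see that
\begin{equation}
\Delta (e^{\tau t} G_\tau f) = e^{\tau t} f \mu \quad \textnormal{in } \Omega.
\label{id:G}
\end{equation}
The second identity and two applications of the lemma \ref{lem:slab} give, for $\tau \geq N$,
\begin{equation}
\| \one_{S_k} G_\tau (\one_{S_j} f) \|_{L^2(\mu)} \leq \varepsilon_N^{1/2} \| G_\tau (\one_{S_j} f) \|_\tau \leq \varepsilon_N \| \one_{S_j} f \|_{L^2(\mu)}.
\label{in:blocks}
\end{equation}
In the same way, if $e_d$ is transversal, \eqref{in:global} and the lemma \ref{lem:L1} give
\begin{equation}
\| G_\tau f \|_{L^2(\mu)} \lesssim \gamma(\tau) \| f \|_{L^\infty(\mu)}.
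\label{in:decay}
\end{equation}

\begin{proof}[Proof of the theorem \ref{th:K}]
Fix $N$ such that $3e^3 \varepsilon_N \leq 1/2$, and put $M = N^2$ and $\tau_0 = 2N^2 + N$. For $\tau \geq \tau_0$ and $-N \leq j < N$, the numbers $\tau_j = \tau + 2Nj$ are at least $N$. Define $K_\tau f \in H^1(B_0)$ by
\[ K_\tau f = \sum_{j = -N}^{N-1} e^{2Njt} \, G_{\tau_j} \big( e^{-2Njt} \one_{S_j} f \big). \]
By \eqref{id:G}, $\Delta(e^{\tau t} K_\tau f) = \sum_j e^{\tau_j t} e^{-2Njt} \one_{S_j} f \mu = e^{\tau t} f \mu$, which is (a). Since $N$ is fixed, (c) follows by applying \eqref{in:decay} to each term.

To prove (b), write $g = e^{-N^2t^2} f$ and complete the square:
\[ e^{-N^2t^2} K_\tau f = \sum_j e^{-(Nt - j)^2} \, G_{\tau_j} \big( e^{(Nt - j)^2} \one_{S_j} g \big). \]
On $S_j$ we have $(Nt - j)^2 \leq 1$. On $S_k$ we have $(Nt - j)^2 \geq |Nt - j| - 1 \geq |k - j| - 2$. Hence, by \eqref{in:blocks},
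\[ \| \one_{S_k} e^{-N^2t^2} K_\tau f \|_{L^2(\mu)} \leq e^3 \varepsilon_N \sum_j e^{-|k - j|} \| \one_{S_j} g \|_{L^2(\mu)}. \]
Take the $\ell^2$ norm in $k$. Since $\sum_{l \in \Z} e^{-|l|} < 3$, Young's inequality gives
\[ \| K_\tau f \|_\ast \leq 3e^3 \varepsilon_N \| g \|_{L^2(\mu)} \leq \tfrac12 \| f \|_\ast. \qedhere \]
\end{proof}

\appendix

\section{The space \texorpdfstring{$X_\lambda^\ast$}{X*}}\label{app:framework}
We use the explicit description of $X_\lambda^\ast$ given in \cite{CG}. Constants may now depend on $\lambda$, so the powers of $\lambda$ in the norm are left out. Let $\phi$ be smooth, equal to $1$ for $|\xi| \leq 1$ and supported in $\{ \xi \in \R^d : |\xi| \leq 2 \}$. Let $P_{\leq k}$ be the multiplier with symbol $\phi(2^{-k}\xi)$, and $P_k = P_{\leq k} - P_{\leq k-1}$. Define $k_\lambda \in \Z$ by $2^{k_\lambda - 1} < \lambda^{1/2} \leq 2^{k_\lambda}$, and put $I = \{ k_\lambda - 2, \dots, k_\lambda + 1 \}$ and $m_\lambda(\xi) = |\lambda - |\xi|^2|$. A tempered distribution $u$ belongs to $X_\lambda^\ast$ when
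\begin{equation}
\| m_\lambda^{1/2} \widehat{P_{\leq k_\lambda - 3} u} \|_{L^2}^2 + \sum_{k > k_\lambda + 1} \| m_\lambda^{1/2} \widehat{P_k u} \|_{L^2}^2 < \infty
\label{cond:noncritical}
\end{equation}
and, for each $k \in I$,
\begin{equation}
\sup_{R \geq 1} R^{-1/2} \| P_k u \|_{L^2(\{|x| \leq R\})} + \| P_k u \|_{L^{2(d+1)/(d-1)}} < \infty.
\label{cond:critical}
\end{equation}

\begin{lemma}\label{lem:X}\sl We have $X_\lambda^\ast \subset H^1_{\rm loc}(\R^d)$, and $\Phi \ast h \in X_\lambda^\ast$ for every source $h$.
\end{lemma}
\begin{proof}
The symbols of the projectors in \eqref{cond:noncritical} have bounded overlap. They are supported where $|\xi| \leq \lambda^{1/2}/2$ or $|\xi| \geq 2\lambda^{1/2}$, and there $m_\lambda \simeq 1 + |\xi|^2$. So \eqref{cond:noncritical} implies $u - \sum_{k \in I} P_k u \in H^1(\R^d)$. Each $P_k u$ is smooth, and the inclusion follows.

If $u = \Phi \ast h$, then $(\lambda - |\xi|^2) \widehat{u} = \widehat{h}$, so the expression in \eqref{cond:noncritical} is $\lesssim \| h \|_{H^{-1}}^2$. As $h$ has compact support, $P_k h$ is a Schwartz function. Therefore $P_k u = \Phi \ast P_k h = O((1 + |x|)^{-(d-1)/2})$, which implies \eqref{cond:critical}.
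\end{proof}

\end{document}
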